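\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde O}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Position Recovery in the One-Dimensional Latent Space Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $m$ points are placed uniformly on a segment of length $n$, and each pair is joined with a probability that decays exponentially or inverse linearly in its distance. How large must $m$ be before the graph reveals every position to within $\delta$? Chen, Kannan and Khanna showed that $O(n^2\log n/\delta^2)$ points suffice and, for exponential decay, that $\Omega(n^{3/2}/\delta)$ are needed. We close this gap. For both decay functions and $m\ge n^{1+\Omega(1)}$, we prove that the best possible error is asymptotically distributed as $\tau+\sigma\max_t|B(t)|$, where $B$ is a Brownian bridge and $\tau,\sigma$ are explicit, and we attain this error in polynomial time. This determines the order of the sample complexity for every $\delta\le1$. For edge probability $e^{-d}$ it is $n^{3/2}/\delta+n/\delta^2$. For edge probability $1/(d+1)$ it is $n^{3/2}/(\delta\sqrt{\log n})+n/\delta^2$.
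\end{abstract}

\section{Introduction}

In the latent space model of Hoff, Raftery and Handcock~\cite{HRH}, every vertex of a network has a hidden location, and nearby vertices are more likely to be adjacent. The basic inference task is to read the locations off the graph. Chen, Kannan and Khanna~\cite{CKK} studied this task for uniform points on a long segment $[0,n]$. They recovered the order of the points to precision $\delta$ from $\tO(n/\delta^2)$ samples. By spacing the ordered points evenly, they recovered the positions from $O(n^2\log n/\delta^2)$ samples. For exponential decay they proved that $\Omega(n^{3/2}/\delta)$ samples are necessary, and that $\tO(n^{3/2}/\delta)$ suffice to decide between two given position vectors. They left the sample complexity of position recovery open.

Later work on one-dimensional models has concentrated on latent spaces of fixed size. Giraud, Issartel and Verzelen~\cite{GIV} localize $m$ points on a circle, with an unknown affinity function, at the minimax rate $\sqrt{\log m/m}$. Rescaled to length $n$, this is the rate of~\cite{CKK}. The ordering problem is treated in~\cite{IGV,JS,JLS}. In higher dimensions there are reconstruction algorithms for threshold graphs~\cite{DDHM}, and distance estimators for manifolds and metric measure spaces~\cite{HJM1,HJM2}. To our knowledge, the bounds of~\cite{CKK} have remained the best ones for the long segment.

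We determine the optimal error, including its leading constants. It is the sum of two parts. One comes from the vertex whose own edges are most misleading. The other is a slow drift that builds up along the segment. A similar drift, measured by effective resistance, appears in ranking from local comparisons~\cite{HOS,Chen}.

\subsection{Problem Statement and Results}

The positions $X=(x_1,\dots,x_m)$ of the vertices in $V=[m]$ are independent and uniform on $[0,n]$. Given $X$, the entries $A_{ij}$, $i<j$, of the adjacency matrix of $G$ are independent Bernoulli variables with means $p(|x_i-x_j|)$. Here $p=cf$, the constant $c$ lies in $(0,1]$, and $f(d)$ is $e^{-d}$ or $1/(d+1)$. An algorithm receives $G$ and knows $n$ and $p$. Since $X$ and its reflection generate the same graph distribution, the error of an output $\hat X$ is
\[
\err(\hat X)=\min\Big\{\max_i|\hat x_i-x_i|,\ \max_i|\hat x_i-(n-x_i)|\Big\}.
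\]
All limits are as $n\to\infty$, and $m$ and $\delta$ may depend on $n$.

Let $\rho=m/n$ be the density. A pair at distance $d$ carries Fisher information
\[
w(d)=\frac{p'(d)^2}{p(d)(1-p(d))}
\]
about that distance. Two integrals of $w$ govern the answer:
\[
\begin{array}{c|c|c|c}
f(d)&w(d)&I=2\int_0^\infty w\quad(c<1)&J\sim\int_0^n t^2w(t)\,dt\\[2pt]\hline
e^{-d}&c/(e^d-c)&2\log\frac1{1-c}&2\sum_{k\ge1}c^k/k^3\\[4pt]
1/(d+1)&c/\big((d+1)^2(d+1-c)\big)&\frac2c\log\frac1{1-c}-2&c\log n
\end{array}
\]
For $c=1$ the first integral diverges, and we set $I=\log\rho$. Define
\[
\sigma=\frac{n^{3/2}}{m\sqrt J},\qquad
\tau^2=\frac{2}{\rho I}\cdot\begin{cases}\log\max\{m,\rho^2\}&\text{if }c<1,\\ \log m&\text{if }c=1.\end{cases}
\]
Let $B$ be a standard Brownian bridge on $[0,1]$ and $\cK=\max_t|B(t)|$.

Our main result (Theorems~\ref{thm:lb} and~\ref{thm:ub}) is that, for $m\ge n^{1+\Omega(1)}$,
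\[
\text{the optimal error is distributed as}\quad(1+o(1))\,(\tau+\sigma\cK).
\]
The lower bound holds for all estimators, and the upper bound is achieved in polynomial time. It follows (Corollary~\ref{cor}) that for every $\delta\le1$ the number of samples required has order
\begin{equation}\label{eq:mstar}
m^*=\frac{n^{3/2}}{\delta\sqrt J}+\frac n{\delta^2}\cdot\begin{cases}\log(n/\delta)&\text{if }c<1,\\1&\text{if }c=1.\end{cases}
\end{equation}
For example, if $p(d)=e^{-d}$ and $\delta$ is constant, success probability $0.95$ takes about $0.88\,n^{3/2}/\delta$ samples. Along the way we recover the order from $O(n\log(n/\delta)/\delta^2)$ samples (Theorem~\ref{thm:order}). For inverse linear decay and $\delta\ge n^{-O(1)}$, this saves a logarithmic factor over~\cite{CKK}.

The main obstacle to the upper bound is bias. Common neighbors give short distances to within about $\rho^{-1/2}$. Linearizing $p$ around such estimates leaves a bias of about $1/\rho$ per unit length. Over the whole segment this can add up to $n/\rho$, whereas $\sigma$ is only about $\sqrt n/\rho$. We cancel the nonlinear terms by evaluating a Taylor polynomial at independent estimates. This device comes from the estimation of smooth functionals~\cite{JH,KL}, and we apply it recursively to produce those estimates as well.

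For the lower bound, we refine the rescaling of the segment used in~\cite{CKK} to a piecewise linear one and apply the H\'ajek--Le Cam method~\cite{vdV}. We then resample one vertex at a time, in the spirit of lower bounds for exact community recovery~\cite{Abbe}, to show that the two parts of the error add.

\subsection*{Organization}
Section~\ref{sec:math} collects estimates and standard theorems. Section~\ref{sec:order} constructs an approximate order. Section~\ref{sec:pos} states and proves the bounds for positions. Section~\ref{sec:concl} lists open problems.

\section{Math Tools}\label{sec:math}

Except in Theorem~\ref{thm:order} and Corollary~\ref{cor}, we assume that $m\ge n^{1+\alpha}$ for a fixed $\alpha>0$. Thus $\rho\le m\le\rho^{1+1/\alpha}$. Constants may depend on $\alpha$ and $p$, and $\tO$ hides a power of $\log m$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $m^{-\omega(1)}$. Such bounds are uniform over the objects considered, and we take unions of polynomially many of them without comment.

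\subsection{Basic Estimates}

We use the two scales
\[
h=\rho^{-1/2}e^{\sqrt{\log\rho}},\qquad
R=\begin{cases}\log n&\text{if }f(d)=e^{-d},\\ ne^{-\sqrt{\log n}}&\text{if }f(d)=1/(d+1).\end{cases}
\]
Note that $\rho^{-1/2}=O(\tau)$, that $\tau=\tO(\rho^{-1/2})$, and that any quantity of order $\tO(\rho^{-1/2})$ is $o(h)$.

\begin{proposition}\label{prop:p}
\begin{enumerate}
\item[(a)] We have $|p'|\le p$ and $d|p'(d)|\le1-p(d)$. Hence $|p'|/(p(1-p))\le1+1/d$ and $w(d)\le1/d$. The function $w$ is decreasing. It is bounded if $c<1$, and equals $1/d+O(1)$ on $(0,1]$ if $c=1$.
\item[(b)] $\int_h^{\log n}w\sim\int_h^\infty w\sim I/2$, $\ \int_h^Rt^2w(t)\,dt\sim J$, and $\int_0^\infty tw(t)\,dt<\infty$.
\item[(c)] Let $h\le d\le R$ and $|d'-d|=\tO(\rho^{-1/2})(1+d)$. Then $d'\sim d$, $p(d')\sim p(d)$ and $1-p(d')\sim1-p(d)$. For each fixed $r\ge1$,
\[
|p^{(r)}(d')|=\tO(1)\,|p'(d)|\,(1+d)^{1-r}.
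\]
Also $d\,w(d)/|p'(d)|=\tO(1)$.
\item[(d)] Any quantity of order $\tO\big(1/(\rho h)+\sqrt{h/\rho}+\sqrt R/\rho\big)$ is $o(\sigma+\tau)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Convexity gives $d|p'(d)|\le p(0)-p(d)\le1-p(d)$. The rest of (a)--(c) follows from the formulas for $p$ and $w$; for exponential decay, (c) uses $d\le\log n$. In (d), the first two terms contribute $o(\rho^{-1/2})$. The third contributes $o(\sigma)$ if $m\le n^3$, and $\tO(\rho^{-3/4})$ otherwise.
\end{proof}

The next statement follows from the Chernoff bound and a union bound.

\begin{proposition}\label{prop:sample}
Fix a set of $M\ge m/(2\log m)$ vertices, with sorted positions $y_1<\dots<y_M$. Put $y_0=0$, $y_{M+1}=n$ and $z_k=kn/(M+1)$. W.o.p., every subinterval of length $\ell\ge\rho^{-1/2}$ contains $(1+o(1))M\ell/n$ of these vertices, and
\begin{equation}\label{eq:spacing}
|(y_k-z_k)-(y_l-z_l)|=\tO\big(\sqrt{|k-l|}/\rho\big)\qquad(0\le k,l\le M+1).
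\end{equation}
\end{proposition}

\subsection{Concentration and Limit Theorems}

Besides the Chernoff and Hoeffding bounds, we use four standard results.

\emph{Bernstein's inequality.} A sum of independent centered variables, each bounded by $b$ and with total variance $v$, exceeds $x$ in absolute value with probability at most $2\exp(-x^2/(2v+2bx/3))$.

\emph{The invariance principle}~\cite{Pro}. Consider an array of independent centered variables that are uniformly $o(1)$ and have total variance tending to $1$. Their partial sums, indexed by accumulated variance, converge in distribution in the uniform norm to Brownian motion.

\emph{Anderson's lemma}~\cite[Lemma 8.5]{vdV}. Among the translates of a symmetric convex set, the centered one has the largest measure under a centered Gaussian law.

\emph{Le Cam's lemmas}~\cite[Chapter 6]{vdV}. Suppose that under $P_n$ we have $Z_n\Rightarrow N(0,\Gamma)$ and $\log(dQ_n/dP_n)=a^\top Z_n-\frac12a^\top\Gamma a+o_P(1)$. Then events of vanishing $P_n$-probability have vanishing $Q_n$-probability, and $Z_n\Rightarrow N(\Gamma a,\Gamma)$ under $Q_n$.

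\section{Recovering the Order}\label{sec:order}

Our position algorithm starts from an approximate order. As in~\cite{CKK}, we obtain it by counting common neighbors. We give a separate construction because we need one that reads only a small part of the graph. It also yields the following bound.

\begin{theorem}\label{thm:order}
There is a constant $C$ such that, for $0<\delta\le1$ and $m\ge Cn\log(n/\delta)/\delta^2$, a polynomial-time algorithm outputs an order that, with probability $1-o(1)$ and up to reversal, is correct on all pairs more than $\delta$ apart.
\end{theorem}

\subsection{Comparisons from Common Neighbors}

A random vertex is adjacent to both of two vertices at $x$ and $y$ with probability $\Psi(x,y)/n$, where
\[
\Psi(x,y)=\int_0^np(|x-t|)\,p(|y-t|)\,dt\le2.
\]

\begin{lemma}\label{lem:compare}
There are constants $\epsilon_0,C_0>0$ with the following property. Suppose a vertex set meets every subinterval of length $1/2$, and for each of its pairs we know a number $\hat\Psi(u,v)$ within $\epsilon\le\epsilon_0$ of $\Psi(x_u,x_v)$. Then in polynomial time we can declare, for each pair, which vertex is on the left. Up to one global reflection, the declaration is correct whenever $|x_u-x_v|>C_0\epsilon$.
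\end{lemma}
\begin{proof}
If $|x-y|\le1$, then $\Psi(x,y)\ge p(1)^2$. Since $p$ is square integrable, there is $C_1\ge1$ such that $\Psi(x,y)<p(1)^2/4$ when $|x-y|>C_1$. Take $\epsilon_0=p(1)^2/4$, and let $H$ be the graph of pairs with $\hat\Psi\ge p(1)^2/2$. It contains all pairs at distance at most $1$ and none at distance above $C_1$. Thus
\[
|x_u-x_v|/C_1\le\dist_H(u,v)\le2|x_u-x_v|+1 .
\]

Delete the $H$-ball of radius $2C_1+1$ around $u$. This removes every vertex within $C_1$ of $x_u$, and none beyond $C_2=C_1(2C_1+1)$. No remaining edge crosses $x_u$, and the vertices beyond $C_2$ on a given side lie in one component. Call $v$ \emph{far} from $u$ if $\dist_H(u,v)>2C_2+1$. The components tell us whether two vertices far from $u$ are on the same side of it. For large $n$ the far pairs form a connected graph. So orienting one far pair orients all of them consistently.

For the other pairs we need a derivative bound. If $d=y-x>0$, then
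\[
\partial_x\Psi(x,y)\ge\int_0^d|p'(s)|\,p(d-s)\,ds-\int_0^\infty|p'(s)|\,p(d+s)\,ds .
\]
For exponential decay the right side is $c^2(d-\frac12)e^{-d}$. For inverse linear decay it is at least $c^2(1+d)^{-2}\big(\int_0^d2s(1+s)^{-2}ds-1\big)$. In both cases it is positive for all $d$ from some constant $d_0$ on. The mirror statement holds for $y<x$.

If $u,v$ are not far, then $|x_u-x_v|\le C_3=C_1(2C_2+1)$. Choose $v'$ with $\dist_H(u,v')=\lceil2(C_3+d_0)\rceil+2$. This vertex is far from $u$, so we know on which side it lies. Its distance to every point between $x_u$ and $x_v$ is between $d_0$ and $O(1)$. Hence $\Psi(\cdot,x_{v'})$ increases towards $x_{v'}$ on that interval, with slope at least a positive constant. Comparing $\hat\Psi(u,v')$ with $\hat\Psi(v,v')$ therefore orders $u$ and $v$ correctly when $|x_u-x_v|>C_0\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
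Let $\hat\Psi$ be $n/(m-2)$ times the number of common neighbors. With probability $1-o(1)$, all its errors are $O(\sqrt{\log m/\rho})$ and every subinterval of length $\delta/3$ contains a vertex. For large $C$, Lemma~\ref{lem:compare} is then correct on all pairs more than $\delta/3$ apart. Sort the vertices by the number of vertices declared to their left. If $x_v-x_u>\delta$, this number is strictly larger for $v$ than for $u$.
\end{proof}

\subsection{Ranking from a Small Set of Vertices}

Fix disjoint sets $S,W\subseteq V$ with $|S|\ge m/(2\log m)$ and $M=|W|\ge m/2$. Let $y_1<\dots<y_M$ be the positions of the vertices of $W$.

\begin{lemma}\label{lem:rank}
Reading only pairs that meet $S$, we can compute in polynomial time a map $r:V\setminus S\to[M]$ that is bijective on $W$. W.o.p., for $X$ or for its reflection, it satisfies:
\begin{enumerate}
\item[(P1)] $|x_v-y_{r(v)}|=\tO(\rho^{-1/2})$ for all $v\notin S$;
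\item[(P2)] $\big|\sum_{v\in W:\,r(v)\in Q}(x_v-y_{r(v)})\big|=\tO(1)$ for every interval $Q\subseteq[M]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat\Psi$ be $n/|S|$ times the number of common neighbors in $S$. W.o.p.\ its errors are $\tO(\rho^{-1/2})$. Apply Lemma~\ref{lem:compare}, and let $s(v)$ count the vertices of $W$ declared to the left of $v$. By Proposition~\ref{prop:sample}, $s(v)$ is within $\tO(\sqrt\rho)$ of the true count. Rank $W$ by $s$, and put $r(v)=\max\{1,s(v)\}$ outside $W$. Every $r(v)$ is again within $\tO(\sqrt\rho)$ of the true count, so~\eqref{eq:spacing} gives (P1).

The first $k$ vertices of $W$ under $r$ arise from the true first $k$ by $\tO(\sqrt\rho)$ exchanges. All exchanged vertices lie within $\tO(\rho^{-1/2})$ of $y_k$. This proves (P2) for initial intervals, and hence for all intervals.
\end{proof}

\section{Recovering the Position}\label{sec:pos}

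We now state the two halves of the main result. In both, $m\ge n^{1+\alpha}$, the number $\eta\in(0,1)$ is fixed, and $\delta=\delta(n)>0$ is arbitrary.

\begin{theorem}\label{thm:lb}
Every estimator $\hat X$ satisfies
\[
\Pr\big[\err(\hat X)\le(1-\eta)\delta\big]\le\Pr[\tau+\sigma\cK\le\delta]+o(1).
\]
\end{theorem}

\begin{theorem}\label{thm:ub}
There is a polynomial-time algorithm, not depending on $\eta$ or $\delta$, whose output satisfies
\[
\Pr\big[\err(\hat X)\le(1+\eta)\delta\big]\ge\Pr[\tau+\sigma\cK\le\delta]-o(1).
\]
\end{theorem}

The next statement makes no assumption on $m$. Success means $\err(\hat X)\le\delta$.

\begin{corollary}\label{cor}
Let $0<\delta\le1$ and let $m^*$ be as in~\eqref{eq:mstar}.
\begin{enumerate}
\item[(a)] If $m/m^*\to\infty$, a polynomial-time algorithm succeeds with probability $1-o(1)$. If $m/m^*\to0$, every estimator succeeds with probability $o(1)$.
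\item[(b)] If $\delta\ge n^{-1/2}\log^2n$ and $m\sim\kappa n^{3/2}/(\delta\sqrt J)$ for a constant $\kappa>0$, then the optimal success probability tends to $\Pr[\cK\le\kappa]=\sum_{k\in\mathbb Z}(-1)^ke^{-2k^2\kappa^2}$. This limit is attained in polynomial time.
\end{enumerate}
\end{corollary}

The three proofs occupy Sections~\ref{sec:lb}, \ref{sec:ub} and~\ref{sec:cor}.

\subsection{Proof of Theorem~\ref{thm:lb}}\label{sec:lb}

It suffices to treat deterministic estimators. We first show that the drift cannot be avoided even when the order is known.

\begin{lemma}\label{lem:global}
Fix $0<t_1<\dots<t_k<1$ and ranks $r_j=(t_j+o(1))m$. Let $\theta_j$ be the $r_j$-th smallest position. Conditionally on the order of the vertices, every estimator $\hat\theta$ satisfies, uniformly in $s$,
\[
\Pr\big[\|\hat\theta-\theta\|_\infty\le s\sigma\big]\le\Pr\big[\max_j|B(t_j)|\le s\big]+o(1).
\]
\end{lemma}
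\begin{proof}
The left side is monotone in $s$ and the bound is a continuous distribution function, so we may fix $s$. Put $t_0=\theta_0=0$, $t_{k+1}=1$ and $\theta_{k+1}=n$. For fixed $a\in\mathbb R^k$, with $a_0=a_{k+1}=0$, let $X^a$ be the image of $X$ under the piecewise linear map that sends each $\theta_j$ to $\theta_j+\sigma a_j$.

The relative positions inside the blocks $[\theta_j,\theta_{j+1}]$ are independent of $\theta$, and the map preserves them. The block lengths, divided by $n$, have a Dirichlet law. By Stirling's formula, $\sqrt m(\theta-\E\theta)/n$ converges in total variation to a nondegenerate Gaussian. Since $\sigma\sqrt m/n\to0$, the laws of $X^a$ and $X$ are $o(1)$ apart in total variation.

Now fix $X$ satisfying Proposition~\ref{prop:sample} for $V$. Let $P^a$ be the law of $G$ given $X^a$. The distance $d$ of a pair changes by an amount $\Delta$ that is linear in $a$, with $|\Delta|=O(\sigma d/n)$. Inside the $j$-th block, which has length $\ell_j\sim(t_{j+1}-t_j)n$, we have $\Delta=\sigma d(a_{j+1}-a_j)/\ell_j$. The sum of $d^2w(d)$ over the pairs in this block is
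\[
(1+o(1))\,\rho^2\int_0^{\ell_j}(\ell_j-t)\,t^2w(t)\,dt\sim\rho^2\ell_jJ .
\]
The same sum over pairs that straddle some $\theta_j$ is $O\big(\rho^2\int_0^n(1+t)t^2w(t)\,dt\big)=o(\rho^2nJ)$. As $\sigma^2\rho^2J=n$, we obtain
\[
\sum_{\text{pairs}}w(d)\Delta^2\ \longrightarrow\ \sum_{j=0}^k\frac{(a_{j+1}-a_j)^2}{t_{j+1}-t_j}=:a^\top\Gamma a .
\]
The matrix $\Gamma^{-1}$ is the covariance of $(B(t_1),\dots,B(t_k))$.

For exponential decay, discard the pairs with $d>3\log m$. With probability $1-o(1)$ none is an edge, and together they contribute $o(1)$ both to the last sum and to the log-likelihood ratio. For every other pair, $p$, $1-p$ and $p'$ change by factors $1+o(1)$, uniformly, by Proposition~\ref{prop:p}(a). The likelihood ratio of such a pair is therefore
\[
1+(1+o(1))\frac{p'(d)\,\Delta\,(A-p(d))}{p(d)(1-p(d))},
\]
with a deterministic factor $1+o(1)$. The second term is centered, is uniformly $o(1)$, and has variance $(1+o(1))w(d)\Delta^2$. Expanding the logarithm and applying the central limit theorem gives, under $P^0$,
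\[
\log\frac{dP^a}{dP^0}=a^\top Z-\tfrac12a^\top\Gamma a+o_P(1),\qquad Z\Rightarrow N(0,\Gamma),
\]
where $Z$ does not depend on $a$.

Let $\nu=N(0,\epsilon^{-1}\mathrm{Id})$ and $\hat a=(\hat\theta-\theta)/\sigma$. By the total variation bound, the success probability equals, up to $o(1)$, the average over $X$ of $\int P^a[\|\hat a-a\|_\infty\le s]\,\nu(da)$. By Le Cam's lemmas, this integral is at most
\[
\E_{P^0}\Big[\mathbf 1_{|Z|\le b}\int\mathbf 1_{\|\hat a-a\|_\infty\le s}\,e^{a^\top Z-a^\top\Gamma a/2}\,\nu(da)\Big]+\epsilon_b+o(1),
\]
where $\epsilon_b\to0$ as $b\to\infty$. The measure $e^{a^\top Z-a^\top\Gamma a/2}\nu(da)$ is a multiple $\mu(Z)$ of a Gaussian law with covariance $(\Gamma+\epsilon\,\mathrm{Id})^{-1}$. By Anderson's lemma, the inner integral is at most
\[
\mu(Z)\,\Pr\big[\|N(0,(\Gamma+\epsilon\,\mathrm{Id})^{-1})\|_\infty\le s\big].
\]
Finally, $\limsup\E_{P^0}[\mathbf 1_{|Z|\le b}\,\mu(Z)]\le1$, because $\mu$ is continuous and has mean $1$ under $N(0,\Gamma)$. Let $b\to\infty$ and then $\epsilon\to0$.
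\end{proof}

We turn to single vertices. Call the case $c<1$, $\rho>n$ the \emph{boundary case}. In it, the vertices near an endpoint are the hardest to place. Set
\[
\mathcal Z=\begin{cases}[1/\log m,\ 2/\log m]&\text{in the boundary case},\\ [\sqrt n,\ n-\sqrt n]&\text{otherwise},\end{cases}\qquad N=\rho|\mathcal Z| .
\]
Let $\cL_v(t)$ be the likelihood of $G$ when $x_v$ is replaced by $t$, with $\cL_v=0$ outside $[0,n]$.

\begin{lemma}\label{lem:lr}
Given $x_v=x\in\mathcal Z$, and uniformly in $x$ and in $1/2\le|a|\le1$,
\[
\log\frac{\cL_v(x+a\tau)}{\cL_v(x)}=-(a^2+o_P(1))\log N .
\]
\end{lemma}
\begin{proof}
Put $s=a\tau$. The left side is a sum of $m-1$ independent terms, one for each other vertex. Consider a vertex at $x+y$.

If $|y|\ge h$, both of its edge outcomes change in probability by factors $1+o(1)$. Its term has mean $-(\frac12+o(1))s^2w(|y|)$ and second moment $(1+o(1))s^2w(|y|)$. The integral of $w(|y|)$ over the admissible $|y|\ge h$ is $(1+o(1))I/2$ in the boundary case, and $(1+o(1))I$ otherwise. By the definition of $\tau$, these vertices contribute mean $-(a^2+o(1))\log N$ and variance $O(\log m)$.

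If $|y|<h$ and $c<1$, both moments are $O(s^2)$, for a total of $O(\rho hs^2)=o(1)$. Now let $c=1$, so that $\rho s^2=O(1)$. For $2|s|\le|y|<h$, both moments are $O(s^2/|y|)$, for a total of $O(\log(h/|s|))=O(\sqrt{\log\rho})$. For $|y|<2|s|$, an edge contributes $O(|s|)$, while a non-edge has probability $O(|s|)$ and contributes $\log|1-s/y|+O(1)$. These vertices add $O(\rho s^2)=O(1)$ to both moments. Chebyshev's inequality completes the proof.
\end{proof}

The next lemma says that an estimator that places all vertices within $\delta$ must place most of them within about $\delta-\tau$.

\begin{lemma}\label{lem:local}
Fix $0<\eta<1/2$ and let $\delta=O(\tau)$. Let $\hat X$ depend on $G$ and on whether $x_1<x_2$, and let $\cS$ be the event $\max_v|\hat x_v-x_v|\le\delta$. Then
\[
\E\Big[\mathbf 1_{\cS}\cdot\#\{v:\ x_v\in\mathcal Z,\ |\hat x_v-x_v|>\delta-(1-\eta)\tau\}\Big]=o(N).
\]
\end{lemma}
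\begin{proof}
For $v\ge3$, let $\pi_v$ be the conditional probability that $|\hat x_v-x_v|>\delta$, given $G$ and all other positions. These data determine the errors of all other vertices. So $\E[\mathbf 1_{\cS}\pi_v]$ is at most the probability that $v$ is the only vertex with error above $\delta$. These events are disjoint, and hence
\begin{equation}\label{eq:switch}
\E\Big[\mathbf 1_{\cS}\sum_{v\ge3}\pi_v\Big]\le1 .
\end{equation}

Call $v$ \emph{flexible} if, for both signs,
\[
\int_{-2\delta}^{2\delta}\frac{\cL_v(x_v+s)}{\cL_v(x_v)}\,ds\le\delta\log m,
\qquad
\int_{(1-\eta)\tau}^{\tau}\frac{\cL_v(x_v\pm s)}{\cL_v(x_v)}\,ds\ge\frac{\eta\tau}4N^{-1+\eta/2}.
\]
Given $x_v\in\mathcal Z$, the vertex is flexible with probability $1-o(1)$. Indeed, the first bound follows from Markov's inequality, since a likelihood ratio has mean at most $1$. For the second, note that $a^2\le1-3\eta/4$ on $[1-\eta,1-\eta/2]$. By Lemma~\ref{lem:lr} and Fubini's theorem, with probability $1-o(1)$ the ratio at $s=a\tau$ exceeds $N^{-1+\eta/2}$ on at least half of this interval.

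Suppose that $\cS$ holds, that $v\ge3$ is flexible, and that $|\hat x_v-x_v|>\delta-(1-\eta)\tau$. The interval $[\hat x_v-\delta,\hat x_v+\delta]$ lies within $2\delta$ of $x_v$, and it misses one of the two intervals $x_v\pm[(1-\eta)\tau,\tau]$. The conditional density of $x_v$ is proportional to $\cL_v$. Therefore
\[
\frac{\pi_v}{1-\pi_v}\ge\frac{\eta\tau}{4\delta\log m}N^{-1+\eta/2},
\]
which gives $\pi_v\ge N^{-1+\eta/3}$ for large $n$. By~\eqref{eq:switch}, such vertices contribute at most $N^{1-\eta/3}$ to the expectation. The other vertices counted contribute $o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We may assume $\eta<1/2$. We may also assume $\delta\le\sqrt n$, since $\sigma+\tau=o(\sqrt n)$. Reveal whether $x_1<x_2$, and reflect $\hat X$ if necessary to agree with this. With probability $1-o(1)$ we have $|x_1-x_2|>2\delta$. It therefore suffices to bound the probability of $\cS=\{\max_v|\hat x_v-x_v|\le(1-\eta)\delta\}$. Passing to subsequences, we may assume that one of the following cases holds for all $n$.

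\textbf{Case 1:} $\tau>\eta\delta$, in the boundary case. Here $\sigma=o(\tau)$. If $\delta\ge(1+\eta/2)\tau$, the claimed bound is $1-o(1)$ and there is nothing to prove. Otherwise $(1-\eta)\delta<(1-\eta/2)\tau$. Lemma~\ref{lem:local}, with tolerance $(1-\eta)\delta$ and parameter $\eta/2$, then counts every vertex in $\mathcal Z$. W.o.p.\ there are $(1+o(1))N$ of them, so $\Pr[\cS]=o(1)$.

\textbf{Case 2:} $\tau\le\eta\delta$, or we are outside the boundary case. Call a vertex \emph{bad} if its error exceeds $\max\{\delta-\tau,0\}$. We claim that $\E[\mathbf 1_{\cS}\cdot\#\text{bad}]=o(m)$. If $\tau\le\eta\delta$, there are no bad vertices on $\cS$. Otherwise the claim follows from Lemma~\ref{lem:local} with tolerance $(1-\eta)\delta$, since $N\sim m$.

So for all but $o(m)$ ranks $r$, the probability that $\cS$ holds and the vertex of rank $r$ is bad is $o(1)$. Fix $k$ and choose such ranks $r_j=(j/(k+1)+o(1))m$ for $j=1,\dots,k$. Given the order, the estimate for the vertex of rank $r_j$ is an estimator of $\theta_j$. Lemma~\ref{lem:global} gives
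\[
\Pr[\cS]\le\Pr\Big[\sigma\max_{j\le k}\big|B\big(\tfrac j{k+1}\big)\big|\le\delta-\tau\Big]+o(1).
\]
As $k\to\infty$, the distribution function of this maximum converges uniformly to that of $\cK$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}\label{sec:ub}

Let $q=\lceil3+2/\alpha\rceil$, so that $\rho^{(q-1)/2}\ge m$, and let $L=q+q^2+\dots+q^q$. Set aside disjoint \emph{anchor sets} $S_0,\dots,S_L$ of $\lceil m/\log m\rceil$ vertices each. Let $W$ be the remaining $M\sim m$ vertices, with sorted positions $y_1<\dots<y_M$, and let $z_k=kn/(M+1)$. The algorithm has four steps.
\begin{enumerate}
\item Rank the vertices outside $S_0$ by Lemma~\ref{lem:rank}.
\item Use $S_1,\dots,S_L$ to compute $q$ independent estimates whose bias is negligible.
\item Use these estimates and the pairs inside $W$ to estimate $y_1,\dots,y_M$.
\item Place each vertex using its edges to $W$.
\end{enumerate}

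For Steps 2 and 3, condition on $X$ and on all pairs that meet $S_0$. We assume the conclusions of Lemma~\ref{lem:rank}, and those of Proposition~\ref{prop:sample} for $V$, $W$ and the anchor sets. After reflecting $X$ if needed, (P1) and (P2) hold for $X$ itself. Identify each vertex of $W$ with its rank. For $v\notin S_0$ put $z_v=z_{r(v)}$ and $u_v=x_v-z_v$. For a vector $g$, write $\nabla g_{ij}=g_j-g_i$. By (P1) and~\eqref{eq:spacing},
\begin{equation}\label{eq:grad}
|\nabla u_{ij}|=\tO(\rho^{-1/2})(1+|z_i-z_j|).
\end{equation}
Moreover, each unit subinterval of $[0,n]$ contains the $z$-values of $O(\rho)$ vertices, including at least $\rho/(2\log m)$ from each of $S_1,\dots,S_L$.

\subsubsection*{Removing the bias}

Call a pair \emph{short} if $|z_i-z_j|\le5$. For $T\subseteq V\setminus S_0$, let $\|g\|_T^2$ be the sum of $(\nabla g_{ij})^2$ over the short pairs in $T$. By~\eqref{eq:grad}, $\|u\|_T\le m$. For an array $\beta$ indexed by pairs in $T$, define
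\[
\|\beta\|_*=\sup_{\|g\|_T\le1}\sum_{\text{pairs}}|\beta_{ij}|\,|\nabla g_{ij}| .
\]

\begin{definition}
A random vector $\hat u\in\mathbb R^T$ is \emph{$\Lambda$-accurate on $T$} if:
\begin{enumerate}
\item[(A1)] w.o.p.\ it satisfies~\eqref{eq:grad} in place of $u$, for all $i,j\in T$;
\item[(A2)] for each deterministic linear functional $\phi$ with $|\phi(g)|\le\|g\|_T$ for all $g$, w.o.p.\ $|\phi(\hat u-u)|\le\Lambda$.
\end{enumerate}
\end{definition}

Suppose we have vectors $\hat u^1,\dots,\hat u^q\in\mathbb R^T$. For a pair in $T$ with $d=z_j-z_i\in[h,R]$, define
\begin{equation}\label{eq:Y}
Y_{ij}=\frac1{p'(d)}\Big(A_{ij}-p(d)-\sum_{r=2}^q\frac{p^{(r)}(d)}{r!}\prod_{l=1}^r\nabla\hat u^l_{ij}\Big),\qquad
\xi_{ij}=\frac{A_{ij}-\E A_{ij}}{p'(d)} .
\end{equation}
The variables $\xi_{ij}$ are independent and centered. By Proposition~\ref{prop:p}(c), their variances are $(1+o(1))/w(d)$.

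\begin{lemma}\label{lem:debias}
Let $\hat u^1,\dots,\hat u^q$ be independent and $\Lambda$-accurate on $T$, with $\Lambda\ge1$. Write $Y=\nabla u+\xi+\cR$. Then w.o.p.\ $|\cR_{ij}|=\tO((1+d)/\rho)$ for all these pairs. For each deterministic array $\beta$ on them, w.o.p.
\[
|\langle\beta,\cR\rangle|=\tO(\rho^{-1/2})\,\Lambda\,\|\beta\|_* .
\]
\end{lemma}
\begin{proof}
Write $U=\nabla u_{ij}$ and $\hat U_l=\nabla\hat u^l_{ij}$. Since $|U|=o(d)$, we have $\E A_{ij}=p(d+U)$. By Taylor's theorem, for some $d'$ between $d$ and $d+U$,
\[
\cR_{ij}=\sum_{r=2}^q\frac{p^{(r)}(d)}{r!\,p'(d)}\big(U^r-\hat U_1\cdots\hat U_r\big)+\frac{p^{(q+1)}(d')}{(q+1)!\,p'(d)}U^{q+1}.
\]
The first claim follows from~\eqref{eq:grad}, (A1) and Proposition~\ref{prop:p}(c).

For the second claim, use the identity
\[
\hat U_1\cdots\hat U_r-U^r=\sum_{l=1}^r\hat U_1\cdots\hat U_{l-1}(\hat U_l-U)U^{r-l}.
\]
It gives $\cR_{ij}=\gamma^0_{ij}U+\sum_{l=1}^q\gamma^l_{ij}(\hat U_l-U)$, where $|\gamma^0_{ij}|=\tO(\rho^{-q/2})$. For $l\ge1$, the coefficient $\gamma^l_{ij}$ depends only on $\hat u^1,\dots,\hat u^{l-1}$, and w.o.p.\ it is $\tO(\rho^{-1/2})$.

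The term with $\gamma^0$ contributes at most $\tO(\rho^{-q/2})\|\beta\|_*\|u\|_T=\tO(\rho^{-1/2})\|\beta\|_*$. For $l\ge1$, condition on $\hat u^1,\dots,\hat u^{l-1}$. The functional $g\mapsto\sum\beta_{ij}\gamma^l_{ij}\nabla g_{ij}$ is then deterministic and bounded by $\tO(\rho^{-1/2})\|\beta\|_*\|g\|_T$. Apply (A2) to $\hat u^l$.
\end{proof}

\begin{lemma}\label{lem:rec}
Without reading any pair inside $W$, we can compute in polynomial time $q$ independent vectors that are $\tO(1)$-accurate on $W$.
\end{lemma}
\begin{proof}
We define a recursive procedure $\mathrm{Est}(s,T)$. For $s=0$ it returns the zero vector, which is $m$-accurate. For $s\ge1$ it takes an unused anchor set $S$ and calls $\mathrm{Est}(s-1,T\cup S)$ a total of $q$ times. From the results it forms $Y$ by~\eqref{eq:Y}, with $Y_{ji}=-Y_{ij}$, on the pairs of $T\cup S$ that meet $S$ and have $|z_i-z_j|\in[1,5]$. It returns the vector $\cM Y$ defined next.

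For $1\le k\le n/2$, let $H_k=\{i\in S:2k-2<z_i\le2k-1\}$. For $v\in T$, let $k(v)=\lfloor z_v/2\rfloor$ if $z_v\ge2$, and $k(v)=3$ otherwise. Put
\[
(\cM Y)_v=\sum_{k<k(v)}\ \avg_{i\in H_k,\,j\in H_{k+1}}Y_{ij}\ +\ \avg_{i\in H_{k(v)}}Y_{iv}.
\]
Every pair used has $|z_i-z_j|\in[1,5]$. The sum telescopes on gradients, so $\cM\nabla u$ equals $u$ up to an additive constant.

We make $q$ calls to $\mathrm{Est}(q,W)$, which use $L$ anchor sets in all. In each call, $T$ consists of $W$ and the anchor sets of the call's ancestors. Hence a pair between $W$ and an anchor set, or inside an anchor set, is read only by the owner of that set. A pair between two anchor sets is read only if one owner descends from the other, and then only by the descendant. So no pair is read twice, and the outputs of sibling calls are independent.

Suppose the $q$ inputs of a call are $\Lambda$-accurate. We show that its output is $\tO(1+\rho^{-1/2}\Lambda)$-accurate. By Hoeffding's inequality and Lemma~\ref{lem:debias}, w.o.p.\ each of the averages above, applied to $\xi+\cR$, is $\tO(\rho^{-1/2})$. A difference of two coordinates $v,v'$ involves $O(1+|z_v-z_{v'}|)$ averages. This gives (A1).

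For (A2), note that a short pair involves $O(1)$ averages. An average of the first kind has at least $(\rho/(2\log m))^2$ terms and appears for $O(\rho^2)$ short pairs. An average of the second kind has at least $\rho/(2\log m)$ terms and appears for $O(\rho)$ short pairs. By Cauchy--Schwarz, $\|\cM F\|_T=\tO(1)\|F\|_2$ for every array $F$. So a functional $\phi$ as in (A2) has the form $\phi(\cM F)=\langle\beta,F\rangle$ with $\|\beta\|_2=\tO(1)$. As $\beta$ is supported on short pairs, $\|\beta\|_*\le\|\beta\|_2$. Since $\phi$ vanishes on constants,
\[
\phi(\cM Y-u)=\langle\beta,\xi\rangle+\langle\beta,\cR\rangle=\tO(1)+\tO(\rho^{-1/2}\Lambda)
\]
w.o.p., by Hoeffding's inequality and Lemma~\ref{lem:debias}.

After $q$ levels, the accuracy is $\tO(1+m\rho^{-q/2})=\tO(1)$.
\end{proof}

\subsubsection*{Estimating the sorted positions}

We need two bounds in terms of the seminorm on $W=[M]$.

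\begin{lemma}\label{lem:poincare}
Let $g\in\mathbb R^W$ with $\|g\|_W\le1$.
\begin{enumerate}
\item[(a)] For every $k$, $\ \sum_i(g_{i+k}-g_i)^2=O((1+z_k)^2/\rho)$.
\item[(b)] Let $Q,Q'\subseteq W$ have at least $\rho h/2$ elements each, and let all their $z$-values lie in an interval of length $O(R)$. Then $|\avg_Qg-\avg_{Q'}g|=O((\sqrt R+h^{-1/2})/\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $z_k\le1$, average the bound $(g_{i+k}-g_i)^2\le2(g_{i+k}-g_j)^2+2(g_j-g_i)^2$ over the $\Omega(\rho)$ indices $j$ with $|z_j-z_i|\le1$. Then sum over $i$. A general $k$ is a sum of $O(1+z_k)$ such steps, and the triangle inequality in $\ell_2$ applies.

(b) Cut $W$ into consecutive blocks of $z$-length between $1$ and $2$. Let $\bar g_a$ be the mean of $g$ on block $a$, and let $a(i)$ be the block of $i$. Jensen's inequality gives $\sum_i(g_i-\bar g_{a(i)})^2=O(1/\rho)$ and $\sum_a(\bar g_{a+1}-\bar g_a)^2=O(1/\rho^2)$. By Cauchy--Schwarz, replacing $g_i$ by $\bar g_{a(i)}$ changes each average by $O(h^{-1/2}/\rho)$. For the same reason, the block means involved differ by $O(\sqrt R/\rho)$.
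\end{proof}

\begin{lemma}\label{lem:sorted}
We can compute $\hat y_1,\dots,\hat y_M$ in polynomial time such that
\[
\max_t|\hat y_t-y_t|=\sigma\cK_n+o_P(\sigma+\tau),\qquad\text{where }\cK_n\Rightarrow\cK .
\]
\end{lemma}
\begin{proof}
Form $Y$ on $W$ from the vectors of Lemma~\ref{lem:rec}, and let $\hat u=\hat u^1$. Below, $k$ ranges over the integers with $h\le z_k\le R$. The largest of them is $k_1=o(M)$. Put
\[
D=\sum_kk^2w(z_k)\sim\rho^3J,\qquad\lambda_k=k^2w(z_k)/D .
\]
For $t\in[M]$, let $t^*=\min\{t,M-k_1\}$ and $Q_t=\{i\in W:|z_i-z_t|\le h\}$. Let $\beta^t_{i,i+k}=\lambda_k/k$ for $i<t^*$, with all other entries zero. Define
\[
T_t=\avg_{Q_t}\hat u+\langle\beta^t,Y-\nabla\hat u\rangle,\qquad
\hat y_t=z_t+T_t-T_1-\frac tM(T_M-T_1).
\]

Put $e=\hat u-u$ and $Z_t=\langle\beta^t,\xi\rangle$. We have $\frac1k\sum_{i<t^*}(e_{i+k}-e_i)=\avg_{[t^*,t^*+k)}e-\avg_{[1,k]}e$ and $\sum_k\lambda_k=1$. Therefore
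\[
T_t=\avg_{Q_t}u+Z_t+\langle\beta^t,\cR\rangle+\sum_k\lambda_k\big(\avg_{Q_t}e-\avg_{[t^*,t^*+k)}e\big)+b,
\]
where $b$ does not depend on $t$. We bound the terms w.o.p.\ and uniformly in $t$.

By (P2) and~\eqref{eq:spacing}, $\avg_{Q_t}u=y_t-z_t+\tO(1/(\rho h)+\sqrt{h/\rho})$. By Lemma~\ref{lem:poincare}(b) and (A2), the sum over $k$ is $\tO((\sqrt R+h^{-1/2})/\rho)$. By Lemma~\ref{lem:poincare}(a), Cauchy--Schwarz and Proposition~\ref{prop:p}(b),
\[
\|\beta^t\|_*=O\Big(\sum_k\frac{\lambda_k}k\sqrt M\,\frac{1+z_k}{\sqrt\rho}\Big)=O\Big(\frac{\sqrt n}\rho\sum_k\lambda_k(1+1/z_k)\Big)=O\Big(\frac{\sqrt n}\rho\Big)=\tO(\sigma).
\]
So Lemma~\ref{lem:debias} gives $\langle\beta^t,\cR\rangle=o(\sigma)$. With Proposition~\ref{prop:p}(d), we obtain $T_t=y_t-z_t+Z_t+b+o(\sigma+\tau)$. Now $Z_1=0$, and both $y_1-z_1$ and $y_M-z_M$ are $\tO(1/\rho)$. Hence
\[
\hat y_t-y_t=Z_t-\frac tMZ_M+o(\sigma+\tau).
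\]

For $t<M-k_1$, the increments $Z_{t+1}-Z_t$ are independent and have variance
\[
(1+o(1))\sum_k\frac{\lambda_k^2}{k^2w(z_k)}=\frac{1+o(1)}D .
\]
Also $M/D\sim\sigma^2$. By Proposition~\ref{prop:p}(c), each summand $\lambda_k\xi_{i,i+k}/k$ is $\tO(\rho/D)=o(\sigma)$. By the invariance principle, $(Z_{\lceil sM\rceil}/\sigma)_{0<s\le1}$ converges to Brownian motion. Take $\cK_n=\max_t|Z_t-\frac tMZ_M|/\sigma$.
\end{proof}

\subsubsection*{Placing each vertex}

For each $v\in V$, apply Lemma~\ref{lem:rank} with $S=S_0\setminus\{v\}$. This ranks $v$ together with $W$ without reading any pair between $v$ and $W$. Reverse this ranking if the vertex of $W$ ranked first in Step 1 lands in its upper half. W.o.p.\ all rankings then satisfy (P1) and (P2) in the same orientation.

Fix $v$. In its ranking, let $t$ be the rank of $v$ and let $j_k$ be the vertex of $W$ of rank $k$. Put $d_k=|z_k-z_t|$ and $s_k=\operatorname{sign}(k-t)$. Let $k$ range over the ranks with $h\le d_k\le\log n$, and put $\Omega_v=\sum_kw(d_k)$ and $\omega_k=w(d_k)/\Omega_v$. The algorithm outputs
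\[
\hat x_v=\sum_k\omega_k\Big(\hat y_k-s_k\Big(d_k+\frac{A_{vj_k}-p(d_k)}{p'(d_k)}\Big)\Big).
\]

\begin{lemma}\label{lem:place}
We have $\max_v|\hat x_v-x_v|\le\max_k|\hat y_k-y_k|+(1+o_P(1))\tau$.
\end{lemma}
\begin{proof}
Let $a_v$ be the point of $[h,\log n]$ closest to $\min\{x_v,n-x_v\}$. Comparing the sum $\Omega_v$ with an integral, and using (P1), \eqref{eq:spacing} and $w\le1/h$, gives
\begin{equation}\label{eq:Omega}
\Omega_v\ge(1-o(1))\,\rho\Big(\int_h^{\log n}w+\int_h^{a_v}w\Big).
\end{equation}
By (P1) and~\eqref{eq:spacing}, $s_k(x_{j_k}-x_v)=d_k+\tO(\rho^{-1/2})>0$. A first-order expansion of $p$ now yields
\[
\hat x_v-x_v=\sum_k\omega_k(\hat y_k-y_k)+\sum_k\omega_k(y_k-x_{j_k})-\zeta_v+\tO(1/\rho),
\]
where
\[
\zeta_v=\sum_k\omega_ks_k\frac{A_{vj_k}-p(|x_v-x_{j_k}|)}{p'(d_k)} .
\]
The first sum is at most $\max_k|\hat y_k-y_k|$ in absolute value. The weights $\omega_k$ are $O(1/(\rho h))$ and monotone on each side of $t$. So summation by parts and (P2) bound the second sum by $\tO(1/(\rho h))=o(\tau)$.

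It remains to bound $\zeta_v$. Reversing the ranking changes only its sign. So we may condition on $X$ and on the pairs that meet $S_0\setminus\{v\}$, and regard the weights as fixed. Then $\zeta_v$ is a sum of independent centered terms, each at most $2/(h\Omega_v)$, with total variance $(1+o(1))/\Omega_v$. Since $\tau=o(h)$, Bernstein's inequality gives, for fixed $\eta>0$,
\[
\Pr[|\zeta_v|>(1+\eta)\tau]\le2\exp\big(-(1-o(1))(1+\eta)^2\tau^2\Omega_v/2\big).
\]
We sum this bound over $v$, using~\eqref{eq:Omega}.

\textbf{Case 1:} $c<1$. If $a_v=\log n$, then $\Omega_v\ge(1-o(1))\rho I$ and the bound is at most $2m^{-1-\eta}$. There are $\tO(\rho)$ other vertices. For them $\Omega_v\ge(1-o(1))\rho I/2$, and the bound is at most $2\rho^{-1-\eta}$.

\textbf{Case 2:} $c=1$. If $a_v\ge1$, then $\Omega_v\ge(1-o(1))\rho\log\rho$ and the bound is at most $2m^{-1-\eta}$. If $a_v<1$, then $\Omega_v\ge(1-o(1))\rho\log(\rho a_v)$. As $\rho\tau^2\ge2$, the bound is at most $2(\rho a_v)^{-1-\eta}$. For $h\le a\le1$ there are $O(\rho a)$ vertices with $a_v\le a$. Summing over dyadic $a$ gives $O((\rho h)^{-\eta})$.

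In both cases the total is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Lemmas~\ref{lem:sorted} and~\ref{lem:place} give $\err(\hat X)\le\tau+\sigma\cK_n+o_P(\sigma+\tau)$. Since $\cK>0$ almost surely, the right side is $(1+o_P(1))(\tau+\sigma\cK_n)$. The distribution function of $\cK$ is continuous, so that of $\cK_n$ converges to it uniformly. The bound follows. The number $L$ is a constant and every step takes polynomial time.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}\label{sec:cor}

First let $m\ge n^{5/4}$. Then $\tau^2=\Theta(n\log m/m)$ if $c<1$, and $\tau^2=\Theta(n/m)$ if $c=1$. So $m/m^*\to\infty$ implies $\sigma+\tau=o(\delta)$, and $m/m^*\to0$ implies $\delta=o(\sigma+\tau)$. In (b) we have $\tau=o(\delta)$ and $\delta/\sigma\to\kappa$. All claims follow from Theorems~\ref{thm:lb} and~\ref{thm:ub}.

If $m<n^{5/4}$, only the impossibility claim is at issue, and we may assume $m\ge2$. Add independent vertices to reach $\lceil n^{5/4}\rceil$, and reveal the order. Run the estimator on the original vertices and orient its output using vertices $1$ and $2$. This locates $x_1$ to within $1$ whenever the estimator succeeds and $|x_1-x_2|>2$. The rank of vertex $1$ is uniform, and $\sigma\to\infty$ for the enlarged graph. By Lemma~\ref{lem:global} with $k=1$, locating $x_1$ to within $1$ has probability $o(1)$. \qed

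\section{Conclusions}\label{sec:concl}

For both decay functions of~\cite{CKK}, the optimal error in recovering positions is asymptotically $\tau+\sigma\cK$, and restricting to polynomial time costs nothing to leading order. In particular, the exponent $3/2$ in the lower bound of~\cite{CKK} is the correct one.

Our algorithm is designed for the asymptotic analysis. Its recursion uses a very large constant number of anchor sets, so it is not practical as stated. It would be useful to know whether the maximum likelihood estimator, or a simple iteration, has the same error. We also leave open the case of vanishing $c$, other decay functions, the sharp constant for order recovery, and latent spaces of higher dimension.

\end{document}
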